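\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}
\title{\bf Counting Statistics and Noise of an Impurity in a Luttinger Liquid
at Finite Temperature and Voltage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The statistics of the charge backscattered by an impurity in a repulsive
Luttinger liquid is mapped onto the thermodynamics of a hyperbolic
Calogero--Sutherland gas. For arbitrary Luttinger parameter, temperature and
voltage this gives all cumulants in terms of one scalar integral equation, and
a closed formula for the noise at any strength of the impurity.
\end{abstract}

\sloppy

Kane and Fisher [1] found that in a repulsive Luttinger liquid the
backscattering from a single impurity, which has scaling dimension $g<1$, grows
at low energies until it cuts the wire in two. The mean current along this
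crossover is now well understood. Fendley, Ludwig and Saleur obtained it from
the Bethe ansatz [2]. Tsvelik [3] related the problem with integer $1/g$ to an
anisotropic Kondo model and calculated the current at $T=0$. For arbitrary $g$,
temperature $T$ and voltage $V$ a formula was conjectured in Ref.~4. Bazhanov,
Lukyanov and Zamolodchikov derived a formula of the same type to all orders of
perturbation theory [5] and expressed it through the scattering phase of a
Schr\"odinger equation [6]. A quasiparticle solution for rational $g$ is given
in Ref.~7.

Less is known about the fluctuations. At $T=0$ all cumulants of the transferred
charge follow from the current [8]. At $T>0$ the noise [9] and the higher
cumulants [10] have been obtained for integer $1/g$, by a Landauer-type
argument which leads to coupled integral equations for $1/g$ species of
quasiparticles. Explicit formulas exist at the free-fermion point $g=1/2$ [11].
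For other $g$ one has to return to the real-time Coulomb gas. To our knowledge
it has been summed in the presence of a counting field only in limiting cases
(see Ref.~12 for a discussion).

In this letter we sum this gas directly, with no assumption about
quasiparticles. We show that for arbitrary $g$, $T$ and $V$ (i) the generating
function of the cumulants is determined by a single integral equation,
Eq.~(\ref{main}), which generalizes the Levitov--Lesovik formula [13] for free
electrons; (ii) the noise is given at any impurity strength by a closed and
self-dual expression, Eq.~(\ref{noise}), in terms of one wave function of the
Schr\"odinger equation of Ref.~6.

We work with the boundary sine-Gordon description of the impurity [1--3] and
put $\hbar=k_B=1$. In the interaction representation the perturbation is
$\gamma\sum_{\sigma=\pm}e^{-\ii\sigma Ut}O_\sigma(t)$. Here $U=geV>0$, and the
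vertex operator $O_\sigma$ changes the number $N$ of backscattered particles by
$\sigma$. The thermal averages vanish unless $\sum\sigma_j=0$, in which case
\begin{equation}
\langle O_{\sigma_1}(t_1)\cdots O_{\sigma_m}(t_m)\rangle=\prod_{i<j}
\Big[\frac{\ii}{\pi T}\sinh\pi T(t_i-t_j-\ii0)\Big]^{2g\sigma_i\sigma_j}.
\label{corr}
\end{equation}
Let $S_\chi$ be the evolution operator from $0$ to $t$ with $O_\sigma$ replaced
by $e^{\ii\sigma\chi/2}O_\sigma$. The generating function of $N$ [13] and its
cumulants per unit time are
\begin{equation}
Z=\langle S_{-\chi}^{-1}S_\chi\rangle,\qquad
F(\chi)=\lim_{t\to\infty}\frac{\ln Z}{2\pi Tt},\qquad
C_r=2\pi T\,\partial_{\ii\chi}^{\,r}F\big|_{\chi=0}.
\end{equation}
The current is $I=ge^2V/2\pi-geC_1$, and $(ge)^2C_2$ is the noise of the
backscattered current. As in Ref.~5, the stationary state is defined by
perturbation theory. The limit $t\to\infty$ is taken in each order in $\gamma$,
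and the series is then summed and continued analytically in $\gamma$. We carry
out the derivation for $g<1/2$, where no ultraviolet cut-off is needed. For
$1/2\le g<1$ the coefficients of the series are defined, as usual, by analytic
continuation in $g$.

In terms of the dimensionless voltage and impurity strength
\[
\nu=\frac{U}{4\pi T},\qquad z=\Big[\frac{2\pi\kappa}{\Gamma(g)}\Big]^2,\qquad
\kappa=\gamma(2\pi T)^{g-1},
\]
our main result is
\begin{equation}
F(\chi)=\int\frac{\dd k}{2\pi}\,[L_\chi(k)-L_0(k)],\qquad
L_\chi=\ln\big(1+w_\chi\,e^{K\star L_\chi}\big). \label{main}
\end{equation}
Here $K\star L(k)=\int K(k-k')L(k')\,\dd k'/2\pi$ and, with
$\Psi=\Gamma'/\Gamma$,
\begin{align}
w_\chi(k)&=\frac{z}{2\pi^2}
\Big|\Gamma\Big(\frac g2+\ii k+\ii\nu\Big)
\Gamma\Big(\frac g2+\ii k-\ii\nu\Big)\Big|^2\nonumber\\
&\qquad\times\big[\cosh(2\pi\nu+\ii\chi)-\cosh(2\pi k+\ii\pi g)\big],
\label{w}\\
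K(k)&=2\,\re[\Psi(1+\ii k)-\Psi(g+\ii k)]=\int\dd s\,e^{\ii ks}q(|s|),
\nonumber\\
q(s)&=\frac{e^{-gs}-e^{-s}}{1-e^{-s}}. \label{K}
\end{align}
Equation (\ref{main}) is the Yang--Yang equation for particles with the pair
potential $\propto g(g-1)/\sinh^2(x/2)$ [14], with $w_\chi$ in place of the
Boltzmann factor. Its solution is understood as the power series in $z$
obtained by iteration. We shall see that this series has a nonzero radius of
convergence, and we shall continue the cumulants beyond it.

To derive Eq.~(\ref{main}) we expand $Z$ in $\gamma$, using the time
$s=2\pi Tt$ and adding the vertices in order of decreasing time, as was done
for $\chi=0$ in Ref.~5. Suppose that the later vertices have total charge $h$.
The next one, of charge $\sigma$, stands to the left of all of them if it comes
from $S_{-\chi}^{-1}$ and to the right if it comes from $S_\chi$. With the
phases of Eq.~(\ref{corr}) the two possibilities add up to
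\[
\ii\kappa\big[e^{-\ii\sigma(\chi/2+\pi gh)}-e^{\ii\sigma(\chi/2+\pi gh)}\big]
=2\kappa\sigma\sin(\chi/2+\pi gh).
\]
In a neutral sequence the steps $h\to h+1$ and $h+1\to h$ occur equally often.
We may therefore assign to each positive charge the weight of both,
$-4\kappa^2\sin(\chi/2+\pi gh)\sin(\chi/2+\pi gh+\pi g)$. (Up to a constant
this is the product of the two spin-flip amplitudes of the deformed Kondo spin
of Ref.~3, continued to $S=0$ and $S^z=h+\chi/2\pi g$.)

Let $x_1>\dots>x_n$ and $y_1>\dots>y_n$ be the times of the positive and
negative charges. All integrals over $x$ and $y$ below are ordered in this way.
The total charge later than $x_i$ is $h_i=i-1-\#\{j:y_j>x_i\}$, and the
integrand splits into two factors of the same form:
\begin{align}
Z&=\sum_{n\ge0}(-4\kappa^2)^n\int\dd x\,\dd y\,\mu(x)\mu(y)\,
Q_{\theta_+}(x,y)\,Q_{\theta_-}(x,y)\,e^{-2\ii\nu\sum(x_i-y_i)},\label{gas}\\
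Q_\theta(x,y)&=\prod_i\sin\big[\theta+\pi g(h_i+\tfrac12)\big]
\prod_{i,j}\Big|2\sinh\frac{x_i-y_j}{2}\Big|^{-g}.\nonumber
\end{align}
Here $\theta_\pm=(\chi\pm\pi g)/2$,
$\mu(x)=\prod_{i<j}|2\sinh\frac12(x_i-x_j)|^{2g}$, and all times lie between
$0$ and $2\pi Tt$.

We first show that this interval can be replaced by a more convenient
container. Let $W$ be the integrand of Eq.~(\ref{gas}), regarded as a function
of a finite set of charges and put equal to zero on non-neutral sets. The
product of its hyperbolic factors is the power $2g$ of the modulus of the
Cauchy determinant $\det[1/(2\sinh\frac12(x_i-y_j))]$. Since $2g<1$,
\begin{equation}
|W|\le\mathrm{const}\sum_P\prod_iu(x_i-y_{Pi}),\qquad
u(s)=|2\sinh(s/2)|^{-2g}, \label{bound}
\end{equation}
where $P$ runs over permutations. The integrand of $\ln Z$ is the connected
part $W^c$, an alternating sum of products of $W$ over partitions of the
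charges into neutral blocks.

Let $d$ be the largest gap between neighbouring charges. If some block has a
net charge on one side of this gap, every pairing in Eq.~(\ref{bound}) contains
a pair of length at least $d$. In the remaining terms the weight of each block
factorizes across the gap with relative error $O(e^{-d})$. The factorized terms
cancel, because they form the joint cumulant of two independent groups. Hence
$W^c$ obeys the bound (\ref{bound}) with an extra factor $e^{-gd/2}$ and with
$u$ replaced by the integrable function $u(s)e^{g|s|/2}$. As $d$ is at least
the total length of the configuration divided by $2n-1$, $W^c$ is absolutely
integrable over the relative coordinates. This integral is the term $F_n$ of
order $z^n$ in $F$.

Now let the $y_j$ run over the whole axis, and give each positive charge the
weight
\[
v(x)=e^{-\epsilon x}(1-e^{-x})^{g-1}\quad(x>0),\qquad v(x)=0\quad(x<0).
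\]
Call the resulting sum $Z_\epsilon$. By the above bound $\int W^c\dd y$ is
bounded and decays exponentially with $x_1-x_n$. The integrable singularity of
$v$ therefore contributes only $O(1)$ to $\ln Z_\epsilon$, while the
integration over the position of the cluster gives $1/n\epsilon$. Thus in every
order
\begin{equation}
F=z\partial_zY,\qquad Y=\lim_{\epsilon\to0}\epsilon\ln Z_\epsilon. \label{soft}
\end{equation}

The sum $Z_\epsilon$ can be diagonalized exactly. For the equilibrium gas on
the imaginary-time circle this was done in Ref.~4 with Jack polynomials. On the
real axis their place is taken by the Heckman--Opdam functions $\Phi_k(x)$,
$k\in\mathbb{R}^n$, the eigenfunctions of the hyperbolic Calogero--Sutherland
model. They satisfy $\Phi_k(0)=1$ and $\overline{\Phi}_k=\Phi_{-k}$, and a shift
of all $k_i$ by $\nu$ multiplies them by $e^{\ii\nu\sum x_i}$. We need three
known facts, all valid for $g>0$. We write $k_{ij}=k_i-k_j$,
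$\rho_i=(n+1)/2-i$ and $c_n=\prod_{j=1}^n\Gamma(jg)/\Gamma(g)$.

(a) For distinct $k_i$ there is the Harish-Chandra expansion [15]
\begin{equation}
\Phi_k(x)=\sum_Pc(Pk)\,e^{(\ii Pk-g\rho)\cdot x}\,\phi_{Pk}(x),\qquad
c(k)=c_n\prod_{i<j}\frac{\Gamma(\ii k_{ij})}{\Gamma(g+\ii k_{ij})},\label{HC}
\end{equation}
where $\phi_k=1+\dots$ is a power series in the variables $e^{x_{i+1}-x_i}$,
convergent for $\re x_1>\dots>\re x_n$. The functions $\mu^{1/2}\Phi_k$ grow at
most polynomially. The $\Phi_k$ are complete in $L^2(\mu\,\dd x)$, with the
Plancherel measure $\dd^nk/[n!\,(2\pi)^n|c(k)|^2]$.

(b) They diagonalize the Baxter operator [16]:
\begin{equation}
\int\dd y\,\mu(y)\prod_{i,j}\Big(2\cosh\frac{x_i-y_j}{2}\Big)^{-g}\Phi_k(y)
=\Phi_k(x)\prod_i\frac{|\Gamma(g/2+\ii k_i)|^2}{\Gamma(g)}. \label{baxter}
\end{equation}

(c) They obey the Hua--Kadell formula for Jack polynomials, in its extension to
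continuous indices [17]:
\begin{equation}
\int\dd x\,\mu(x)\,|\Phi_k(x)|^2\prod_iv(x_i)=c_n^2\,\Gamma(g)^n
\prod_{i,j}\frac{\Gamma(\epsilon+\ii k_{ij})}{\Gamma(g+\epsilon+\ii k_{ij})}.
\label{kadell}
\end{equation}

The key step is to show that the discontinuous kernel $Q_\theta$ is diagonal in
the same basis:
\begin{equation}
\begin{split}
&\int\dd y\,\mu(y)\,Q_\theta(x,y)\,\Phi_k(y)=\Phi_k(x)\prod_if_\theta(k_i),\\
&f_\theta(k)=\sin(\theta-\ii\pi k)\,\frac{|\Gamma(g/2+\ii k)|^2}{\Gamma(g)}.
\end{split}\label{eigen}
\end{equation}
To prove this, continue Eq.~(\ref{baxter}) from $x_i$ to $x_i+\ii\pi\eta_i$
with independent signs $\eta_i=\pm1$. The end point may be reached under the
integral sign, since $|\cosh(\alpha+\ii\beta)|\ge|\sinh\alpha|$ and $g<1$.
Because $\frac12\sum_j\mathrm{sgn}(x_i-y_j)=h_i+\frac12+\rho_i$, the kernel
becomes
\[
\prod_ie^{-\ii\pi g\eta_i(h_i+1/2+\rho_i)}
\prod_{i,j}\Big|2\sinh\frac{x_i-y_j}{2}\Big|^{-g}.
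\]
Multiplying by $\prod_i(\ii\eta_i/2)\,e^{-\ii\eta_i(\theta-\pi g\rho_i)}$ and
summing over the signs we obtain $Q_\theta$. On the right-hand side the
differences $x_{i+1}-x_i$ change by multiples of $2\pi\ii$, so the series
$\phi_{Pk}$ do not change. The same sum over signs therefore multiplies the
term $P$ of Eq.~(\ref{HC}) by
\[
\prod_i\sum_{\eta=\pm1}\frac{\ii\eta}{2}\,e^{-\ii\eta\theta-\pi\eta(Pk)_i}
=\prod_i\sin(\theta-\ii\pi k_i).
\]
This factor does not depend on $P$, which proves Eq.~(\ref{eigen}).

For distinct $x_i$ and $g<1/2$ the functions $Q_{\theta_\pm}(x,\cdot)$ belong
to $L^2(\mu\,\dd y)$. We attach half of the voltage phase to each of them and
do the $y$ integral in $Z_\epsilon$ by the Plancherel formula. By
Eq.~(\ref{eigen}) each momentum acquires the weight
\[
-4\kappa^2f_{\theta_+}(\nu+k)\,f_{\theta_-}(\nu-k)=w_\chi(k),
\]
and the remaining $x$ integral is Eq.~(\ref{kadell}). Using
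$\Gamma(1+\alpha)=\alpha\Gamma(\alpha)$ and the Cauchy formula
$\det(\epsilon+\ii k_{ij})^{-1}
=\epsilon^{-n}\prod_{i<j}k_{ij}^2/(k_{ij}^2+\epsilon^2)$, we get
\begin{equation}
Z_\epsilon=\sum_n\frac1{n!}\int\prod_i\frac{\dd k_i}{2\pi}w_\chi(k_i)\,
\det\Big[\frac1{\epsilon+\ii k_{ij}}\Big]
\prod_{i,j}\frac{\Gamma(1+\epsilon+\ii k_{ij})\,\Gamma(g+\ii k_{ij})}
{\Gamma(1+\ii k_{ij})\,\Gamma(g+\epsilon+\ii k_{ij})}. \label{Zeps}
\end{equation}

Integrals of this type occur in gauge theory, and we take the limit
$\epsilon\to0$ by the Mayer expansion developed there [18]. In the last product
the factors with $i=j$ tend to 1. The factors $(i,j)$ and $(j,i)$ together
equal 1 plus a ``link'' $\epsilon K(k_{ij})+O(\epsilon^2)$, uniformly in $k$.
On expanding the determinant in cycles, $\ln Z_\epsilon$ becomes the sum of
connected diagrams made of cycles joined by links. A cycle of length $m$
carries the factor $(-1)^{m-1}/m$ and the product
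$\prod_{j=1}^m(\epsilon+\ii k_j-\ii k_{j+1})^{-1}$, with $k_{m+1}=k_1$. By
Fourier transformation, the integral of this product with the measure
$\prod_{j\ge2}\dd k_j/2\pi$ is
$\int_0^\infty e^{-m\epsilon x}\dd x=1/m\epsilon$. It converges absolutely by
Young's inequality, and by scaling it is concentrated at
$k_j-k_1=O(\epsilon)$.

The function $w_\chi=O(|k|^{2g-2})$ is continuous, bounded and integrable. A
diagram with $c$ cycles and $l$ links is therefore $O(\epsilon^{l-c})$, and
only trees contribute to $Y$. A vertex $(k,m)$ of a tree has the weight
$(-1)^{m-1}w_\chi^m(k)/m^2$, and an edge has the weight $mm'K(k-k')$. Varying
$w_\chi$ marks one vertex and multiplies it by $m$, so that
\begin{equation}
\delta Y=\int\frac{\dd k}{2\pi}\,L_\chi\,\delta\ln w_\chi, \label{var}
\end{equation}
where $L_\chi(k)$ is the sum of rooted trees. Removing the root leaves any
number of rooted trees, whence
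\[
L_\chi=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,w_\chi^m\,e^{mK\star L_\chi}.
\]
This is the integral equation in (\ref{main}). Equations (\ref{soft}) and
(\ref{var}) give $F=\int L_\chi\dd k/2\pi$, and we may subtract $L_0$ because
$F(0)=0$. This completes the derivation of Eq.~(\ref{main}) for $g<1/2$.

The function $q(|s|)=e^{-g|s|/2}\sinh[(1-g)s/2]/\sinh(s/2)$ is a product of two
positive definite functions. Hence $K\ge0$ and $\int K\dd k/2\pi=1-g$. The
series for $L_\chi$ is then majorized by the solution of
$\ell=-\ln(1-e^{\ell}\sup|w_\chi|)$, which converges for $\sup|w_\chi|<1/4$.
Each term of $L_\chi-L_0$ can be written so as to contain one factor
$w_\chi-w_0$, which decays exponentially in $k$. So the series for $F$
converges whenever $|w_\chi|$ and $|w_0|$ stay below $1/4$, and its
coefficients are analytic in $g$ for $0<\re g<1$. Thus Eq.~(\ref{main}) holds
for all $0<g<1$.

We now turn to the cumulants at arbitrary $z$. We again take $g<1/2$, work at
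small $z>0$, and continue the final formulas. Put $a=\ii k-g/2$, so that
$\cosh(2\pi k+\ii\pi g)=\cos2\pi a$ and
\begin{equation}
w_0(a)=z\,\frac{\Gamma(a+g+\ii\nu)\,\Gamma(a+g-\ii\nu)}
{\Gamma(a+1+\ii\nu)\,\Gamma(a+1-\ii\nu)}.
\end{equation}
We use the transform $\tilde f(a)=\int e^{as}f(s)\dd s$, under which $K\star$
is multiplication by $q(|s|)$. A square integrable function of $k$ is called a
plus (minus) function if it is the transform of a function supported at $s<0$
($s>0$). It is then analytic to the right (left) of the line $\re a=-g/2$.
Expanding $q$ in exponentials we have, for a sum $f=f_++f_-$ of such functions,
\begin{equation}
K\star f(a)=\sum_{\pm}\sum_{m\ge0}
\big[f_\pm(a\pm(g+m))-f_\pm(a\pm(1+m))\big]. \label{split}
\end{equation}

At $\chi=0$ the integral equation can be linearized. Define
\begin{equation}
\tau(a)=\sum_{n\ge0}\ \sum_{m_1\ge\dots\ge m_n\ge0}\ \prod_{i=1}^n
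w_0\big(a+m_i+g(n-i)\big). \label{tau}
\end{equation}
For $\re a\ge-g/2$ the $n$th term is bounded by
$\prod_{j=0}^{n-1}\mathrm{const}\,|z|(1+|a|+gj)^{2g-1}$. So $\tau$ is entire in
$z$ and tends to 1 as $a\to\infty$. Separating the terms with $m_n=0$ we find
\begin{equation}
\tau(a)=\tau(a+1)+w_0(a)\,\tau(a+g). \label{rec}
\end{equation}
For the plus function $\ln[\tau(a)/\tau(a+1)]$ the sum (\ref{split}) telescopes
to $\ln[\tau(a+g)/\tau(a+1)]$. Equation (\ref{rec}) therefore says that
\begin{equation}
L_0=\ln\frac{\tau(a)}{\tau(a+1)},\qquad
p\equiv1-e^{-L_0}=\frac{w_0(a)\,\tau(a+g)}{\tau(a)}. \label{L0}
\end{equation}

The function $M(a)=\Gamma(a+\ii\nu)\Gamma(a-\ii\nu)\tau(a)$ satisfies
$(a^2+\nu^2)M(a)=M(a+1)+zM(a+g)$. Its inverse transform, taken along a line
$\re a>0$, is thus the solution of
\begin{equation}
-\psi''(\xi)+(e^\xi+ze^{g\xi})\,\psi(\xi)=\nu^2\psi(\xi) \label{ode}
\end{equation}
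that decays at $\xi\to+\infty$. Up to a change of variables this is the
equation of Ref.~6. The poles of $M$ at $a=\pm\ii\nu$ give the behaviour at
$\xi\to-\infty$, where we normalize $\psi$ by
\begin{equation}
\psi\to(\pi\nu)^{-1/2}\cos(\nu\xi+\delta),\qquad
\delta=-\arg[\Gamma(2\ii\nu)\tau(\ii\nu)]. \label{norm}
\end{equation}
This is possible for every $z>0$: if $\tau(\ii\nu)$ vanished, Eq.~(\ref{ode})
would have a nonzero solution of positive energy decaying at $-\infty$.

Introduce the two overlap integrals
\begin{equation}
A(s)=\int\dd\xi\,e^{\xi}\psi(\xi)\psi(\xi-s),\qquad
B(s)=z\int\dd\xi\,e^{g\xi}\psi(\xi)\psi(\xi-s). \label{AB}
\end{equation}
Their transforms are $M(a+1)M(-a)$ and $zM(a+g)M(-a)$, up to a common constant,
so that $\tilde B=p(\tilde A+\tilde B)$. A shift of $\xi$ gives
$B(-s)=e^{-gs}B(s)$. Integrating the derivative of the Wronskian of $\psi(\xi)$
and $\psi(\xi-s)$ we also get
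\begin{equation}
(1-e^{-s})A(s)+(1-e^{-gs})B(s)=\pi^{-1}\sin\nu s. \label{wr}
\end{equation}
This can be written as $A+B=A_0+qB$, where
\begin{equation}
A_0(s)=\frac{\sin\nu s}{\pi(1-e^{-s})},\qquad
\tilde A_0=\frac{\sinh2\pi\nu}{\cosh2\pi\nu-\cos2\pi a}
=\partial_{\ii\chi}\ln w_\chi\big|_{\chi=0}.
\end{equation}

These identities almost solve the linearization of Eq.~(\ref{main}) about
$\chi=0$, which reads $\delta L=\mathcal G\,\delta\ln w$ with
$\mathcal G=(1-pK\star)^{-1}p$. Indeed, they give
$\tilde B=p(\tilde A_0+K\star\tilde B+\tilde D)$ with
$D(s)=[q(s)-q(|s|)]B(s)$. The function $D$ vanishes for $s>0$, so $\tilde D$ is
a plus function. Using $q(-s)=e^{gs}q(s)$ we have
\begin{equation}
\tilde B=\mathcal G(\tilde A_0+\tilde D),\qquad
D(-s)=(1-e^{-gs})\,q(s)B(s)\quad(s>0). \label{BG}
\end{equation}
The operator $\mathcal G$ is symmetric with respect to the bilinear form
\[
(\tilde f,\tilde h)=\int\frac{\dd k}{2\pi}\,\tilde f\,\tilde h
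=\int\dd s\,f(s)h(-s).
\]
This form vanishes on two plus functions, and $\mathcal G$ maps plus functions
and constants to plus functions. Therefore, if $f$ is a plus function or a
constant,
\begin{equation}
(\mathcal Gf,\tilde A_0)=(f,\tilde B),\qquad
(\tilde A_0,\mathcal G\tilde A_0)=(\tilde A_0-\tilde D,\tilde B). \label{two}
\end{equation}

Let primes on $Y$ denote derivatives with respect to $\ii\chi$ at $\chi=0$. By
Eq.~(\ref{var}), $Y'=(L_0,\tilde A_0)$. Since $z\partial_zL_0=\mathcal G1$,
Eq.~(\ref{two}) gives
\begin{equation}
C_1=2\pi T\,B(0)=2T\,z\partial_z\delta
=\ii T\,z\partial_z\ln\frac{\tau(\ii\nu)}{\tau(-\ii\nu)}, \label{current}
\end{equation}
where the second equality is first-order perturbation theory for the phase
shift. This recovers the known current, both in the form of Ref.~6 and in the
form conjectured in Ref.~4, whose Jack polynomial series is exactly
$\tau(\pm\ii\nu)$.

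For the noise we note that
$\partial_{\ii\chi}^2\ln w_\chi=\partial_\nu\tilde A_0/2\pi$ at $\chi=0$, and
that $\partial_\nu L_0=\mathcal G\,\partial_\nu\ln w_0$ with the plus function
\[
\partial_\nu\ln w_0=-2\int_0^\infty\dd s\,e^{-as}q(s)\sin\nu s.
\]
Differentiating Eq.~(\ref{var}) once more and using Eqs.~(\ref{BG}) and
(\ref{two}) we find
\begin{align*}
Y''&=(\tilde A_0,\mathcal G\tilde A_0)
+\frac1{2\pi}(L_0,\partial_\nu\tilde A_0)\\
&=\frac1{2\pi}\partial_\nu Y'
+\Big(\tilde A_0-\tilde D-\frac1{2\pi}\partial_\nu\ln w_0,\ \tilde B\Big)\\
&=\frac1{2\pi}\partial_\nu Y'
+\int_0^\infty\dd s\,\big[2e^{-gs}A_0B-(1-e^{-gs})\,qB^2\big].
\end{align*}
We complete the square with the help of Eq.~(\ref{wr}), drop a term which
contains only $A_0^2$ and so does not depend on $z$, and apply
$2\pi Tz\partial_z$. The result is
\begin{equation}
C_2=2T\frac{\partial C_1}{\partial U}+2\pi T\,z\partial_z\int_0^\infty\dd s
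\left[\frac{1-e^{-gs}}{e^{s}-1}\,B(s)^2-\frac{1-e^{-s}}{e^{gs}-1}\,A(s)^2\right].
\label{noise}
\end{equation}
The normalized wave function is bounded and depends analytically on $z$ near
the whole positive axis, and on $g$ for $0<g<1$. Hence Eq.~(\ref{noise}),
together with Eqs.~(\ref{ode})--(\ref{AB}), gives the noise at every impurity
strength and for all $0<g<1$.

The expression (\ref{noise}) is self-dual. The substitution
$\xi^*=g\xi+\ln(z/g^2)$ turns Eq.~(\ref{ode}) into the same equation with
\[
g^*=1/g,\qquad \nu^*=\nu/g,\qquad z^*=g^{2/g-2}z^{-1/g},
\]
and it interchanges the overlaps: $A^*(gs)=B(s)$, $B^*(gs)=A(s)$. The integral
in Eq.~(\ref{noise}) and the operator $z\partial_z$ are each multiplied by
$-g$. The excess noise $(ge)^2(C_2-2T\partial_UC_1)$ is therefore unchanged if
we pass to the dual parameters and replace the charge $ge$ by $e$. This is the
duality between weak and strong backscattering [1,\,19], which was not used in
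the derivation.

The higher cumulants can also be continued to large $z$, though less
explicitly. Let $g<1/2$. For $\Lambda_r=\partial_{\ii\chi}^{\,r}L_\chi|_{\chi=0}$,
Eq.~(\ref{main}) gives
\begin{equation}
\Lambda_r=p\,(K\star\Lambda_r+J_r),\qquad C_r=T\int\dd k\,\Lambda_r,
\label{higher}
\end{equation}
where $J_r$ is a polynomial in $p$, $(\cosh2\pi\nu-\cos2\pi a)^{-1}$ and
$K\star\Lambda_j$ with $j<r$. At small $z$, Eqs.~(\ref{split}) and
(\ref{higher}) continue $\Lambda_r$ to the right in steps of $g$. It is
$O(|a|^{2g-2})$ in vertical strips and has poles only at the points
$b=\pm\ii\nu+m+gl$, with integers $m,l\ge0$.

Given $z_0$, choose a line $\re a=R$ which avoids these points and lies so far
to the right that $|p|<1$ on it for $|z|<z_0$. Only finitely many points $b$
lie to its left. Shifting the contour to this line changes the plus and minus
parts of $\Lambda_r$ only by the polar parts at these points. The polar parts
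follow from Eq.~(\ref{higher}) one by one, from left to right, because only the
$f_-$ terms of Eq.~(\ref{split}) are singular. Once they are known,
Eq.~(\ref{higher}) on the new line is solved by a convergent iteration. The
regular Laurent coefficients at the points $b$, which enter the higher $J$,
then follow from right to left. By induction on $r$ every step is meromorphic
in $z$ for $|z|<z_0$, since $p$ is a ratio of entire functions of $z$. Finally,
$C_r$ is an integral along the new line plus finitely many residues. Thus each
$C_r$ is meromorphic in the whole $z$ plane and can be calculated there. For
$r\ge3$ we have not proved that it has no poles at positive $z$.

It remains to compare Eq.~(\ref{main}) with the known limits. It depends on
$\chi$ only through $\cosh(U/2T+\ii\chi)$, which expresses the fluctuation
theorem. In first order Barnes' lemma gives the golden-rule result
\[
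F=2\kappa^2\,\frac{|\Gamma(g+2\ii\nu)|^2}{\Gamma(2g)}
\big[\cosh(2\pi\nu+\ii\chi)-\cosh2\pi\nu\big].
\]
At $g\to1$ the kernel vanishes and
\[
F=\int\frac{\dd k}{2\pi}\ln\left[1+\frac{z}{1+z}\,
\frac{\cosh(2\pi\nu+\ii\chi)-\cosh2\pi\nu}{\cosh2\pi\nu+\cosh2\pi k}\right],
\]
which is the Levitov--Lesovik formula with reflection probability $z/(1+z)$.

At $g=1/2$ the kernel does not vanish, so the free-fermion solution [11] tests
it. At $V=0$ that solution is, in our notation,
\[
F=\int_0^\infty\frac{\dd\omega}{2\pi}
\ln\left[1-\frac{z^2\sin^2\chi}{(\omega^2+z^2)\cosh^2\pi\omega}\right].
\]
Its coefficient of $z^2\cos^2\chi$ is
$-\int_0^\infty\dd\omega\,\tanh^2(\pi\omega)/2\pi\omega^2=-7\zeta(3)/\pi^2$. In
Eq.~(\ref{w}) the coefficient of $z\cos\chi$ is the Fourier transform of
$\mathbf K(\tanh\frac s4)/(\pi\cosh\frac s4)$, where $\mathbf K$ is the
complete elliptic integral as a function of its modulus. Since
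$q(s)-\frac12=-\frac12\tanh\frac s4$, the second order of Eq.~(\ref{main})
gives $-(4/\pi^2)\int_0^1m\,\mathbf K(m)^2\,\dd m=-7\zeta(3)/\pi^2$, in
agreement.

The limit $T\to0$ we take only formally. For $\nu\gg1$ we have
$w_\chi\to ze^{\ii\chi}(\nu^2-k^2)^{g-1}$ at $|k|<\nu$, while at $|k|>\nu$ the
weight does not depend on $\chi$. The operator $K\star$ becomes multiplication
by $1-g$. Solving the resulting algebraic equation by Lagrange inversion, and
defining the integrals at $k=\pm\nu$ by continuation in $g$, we find
\begin{equation}
2\pi TF=\frac{U}{2\pi}\sum_{n=1}^\infty
\frac{(-1)^{n-1}\,\Gamma(3/2)\,\Gamma(ng)}{n!\,\Gamma[3/2+n(g-1)]}\,
(z\nu^{2g-2})^n\,(e^{\ii n\chi}-1).
\end{equation}
This is the zero-temperature statistics obtained from the Bethe ansatz in
Ref.~8.

\end{document}
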